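\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\can}{\mathrm{can}}

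\begin{document}
\title{Global Quotients by Finite Abelian Groups via Kummer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When is a variety with tame abelian quotient singularities the quotient of one smooth variety by a finite abelian group? For quasi-projective varieties, Geraschenko and Satriano gave three equivalent answers: when the variety is a torus quotient, when its canonical stack is a torus quotient, and when finitely many Weil divisors generate all of its formal local class groups.

We give a short proof of their theorem, valid in every characteristic. It rests on unique factorization, Kummer theory, and a dimension count. Stacks appear only because one of the conditions mentions them.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the passage from local to global presentations of quotient singularities. We work over an algebraically closed field $k$, and varieties are irreducible. A finite group is \emph{tame} if its order is invertible in $k$. A variety $X$ has \emph{tame (abelian) quotient singularities} if it is covered by \'etale morphisms $Y/\Lambda\to X$, where $Y$ is a smooth affine variety and $\Lambda$ is a tame finite (abelian) group acting on $Y$. The following question is attributed to Fulton in \cite{gs}.

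\begin{question}\label{q:fulton}
Can every variety with tame quotient singularities be written as $U/G$, with $U$ smooth and $G$ finite?
\end{question}

For quasi-projective varieties with tame abelian quotient singularities, Geraschenko and Satriano determined when this can be done with $G$ abelian. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.2]{gs}}]\label{thm:main}
For a quasi-projective variety $X$ over $k$ with tame abelian quotient singularities, these four conditions are equivalent.
\begin{enumerate}
\item\label{c:finite} $X\cong U/G$ for a smooth quasi-projective variety $U$ and a finite abelian group $G$.
\item\label{c:torus} There is a geometric quotient $V\to X$, where $V$ is a smooth quasi-projective variety on which a torus acts with finite stabilizers.
\item\label{c:div} There are finitely many Weil divisors on $X$ whose classes generate $\Cl(\hO_{X,x})$ at every closed point $x$.
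\item\label{c:can} The canonical stack $X^\can$ is isomorphic to $[V/T]$ for a quasi-projective variety $V$ and a torus $T$.
\end{enumerate}
\end{theorem}

\begin{remark}[On the hypotheses]
We allow the order of $G$ in (\ref{c:finite}) to be divisible by the characteristic, and the stabilizers in (\ref{c:torus}) to be non-reduced. The groups and stabilizers that we construct are tame. There is also a variant of the theorem for algebraic spaces and for other ground fields \cite[Theorem 5.2]{gs}, which we do not discuss.
\end{remark}

\begin{remark}[On the canonical stack]\label{rmk:can}
As in \cite[\S3.1]{gs}, $X^\can$ is the smooth tame Deligne--Mumford stack with coarse space $X$ for which $X^\can\to X$ is an isomorphism outside a closed set of codimension at least $2$. These properties determine it; see \cite[2.8--2.9]{vistoli} and \cite[Theorem 4.6]{fmn}. The proof that (\ref{c:finite}) is equivalent to (\ref{c:div}) and follows from (\ref{c:torus}) makes no use of stacks.
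\end{remark}

The only complete proof of Theorem \ref{thm:main} that we know of is the original one, which has three parts. The implication (\ref{c:torus})$\Rightarrow$(\ref{c:finite}) uses root stacks, representability criteria, and a Bertini theorem for residually separable morphisms. The implication (\ref{c:torus})$\Rightarrow$(\ref{c:can}) uses the structure theorem for smooth Deligne--Mumford stacks of \cite{bottomup}, an analysis of the ramification divisor, and the Picard group of a root stack. The equivalence (\ref{c:div})$\Leftrightarrow$(\ref{c:can}) uses toric local models and the Cox construction.

We need none of these tools. We compare each condition with (\ref{c:div}), using two observations.
\begin{itemize}
\item If $X=V/G$ with $V$ smooth and $G$ a torus or a finite abelian group, then every divisor class of $\hO_{X,x}$ is the completion of a sheaf of semi-invariants. Such a sheaf is defined on all of $X$, so (\ref{c:finite}) and (\ref{c:torus}) each imply (\ref{c:div}).
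\item Suppose $D_1,\dots,D_r$ generate $\Cl(\hO_{X,x})$, and let $n$ be the integer of Notation \ref{not:main}. Adjoining $n$-th roots of local equations of the $nD_i$ to $\hO_{X,x}$ and normalizing gives a power series ring. This yields both (\ref{c:div})$\Rightarrow$(\ref{c:finite}) and (\ref{c:div})$\Rightarrow$(\ref{c:can}).
\end{itemize}

Several ingredients come from earlier work. The finite cover in \S\ref{subsec:cover} is essentially that of \cite[\S2.4]{gs}; we describe it and check its smoothness differently. Taking roots along many general very ample divisors is Kawamata's covering trick \cite[Theorem 17]{kawamata}. Abramovich and Karu adapted it to toroidal embeddings, and it is noted in \cite{gs} that (\ref{c:finite}) for strict toroidal embeddings is implicit in \cite[\S5.3]{ak}. Lemma \ref{lem:kummer} is a form of the classical computation of class groups by Galois descent \cite{samuel}. The variety in \S\ref{subsec:can} is a relative Cox construction in the spirit of \cite{adhl}, or a Seifert bundle in the sense of Koll\'ar \cite{kollar}. Koll\'ar uses the same local slices and proves a smoothness criterion in terms of local class groups when the torus is $\GG_m$. Finally, pulling a divisor back to a factorial cover and finding a semi-invariant equation is a standard device in invariant theory; compare \cite[\S7.5]{wlodarczyk}, which treats completed toric local rings. Our contribution is the direct argument of \S\ref{subsec:eigen}, which bypasses the structure theory of stacks, and the reduction of the other implications to Lemma \ref{lem:kummer}.

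\section{Answering Question \ref{q:fulton} affirmatively given enough divisors}\label{sec:finite}

The goal of this section is Theorem \ref{thm:cover}, which gives (\ref{c:div})$\Rightarrow$(\ref{c:finite}). We first fix notation and prove two lemmas.

\begin{notation}\label{not:main}
From now on $X$ is as in Theorem \ref{thm:main}. It is normal; let $d$ be its dimension and $K$ its function field. Fix finitely many \'etale charts $Y/\Lambda\to X$ covering $X$, with each $\Lambda$ tame and abelian. Let $n$ be the product of the orders of the groups $\Lambda$, so that $n$ is invertible in $k$.

When a closed point $x\in X$ is given, we write $R=\hO_{X,x}$, with maximal ideal $\m$ and fraction field $F$. For a Weil divisor $E$ on $\spec R$, we write $R(E)\subseteq F$ for the associated fractional ideal. A divisor $D$ on $X$ and its pullback to $\spec R$ are denoted by the same letter, so $\OO_X(D)\otimes R=R(D)$.
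\end{notation}

\subsection{Background on local class groups}\label{subsec:local}

Varieties are excellent, so $\OO_{X,x}\to R$ is flat with geometrically regular fibers \cite[7.8.3]{ega}. We use two standard consequences.
\begin{enumerate}
\item[(E1)] Let $X'$ be the normalization of $X$ in a finite \'etale $K$-algebra $L$. The complete local rings of $X'$ at the points over $x$ are the integral closures of $R$ in the field factors of $L\otimes_KF$.
\item[(E2)] If $V\to X$ is a morphism from a smooth variety, then $V\times_X\spec R$ is regular.
\end{enumerate}

Given $x$, choose a point $y$ over $x$ in one of the charts $Y$. Then $R$ is the ring of invariants of the stabilizer $\Lambda_y$ in $\hO_{Y,y}$. As $\Lambda_y$ is tame and abelian, it acts diagonally in suitable coordinates $\hO_{Y,y}=k[[\xi_1,\dots,\xi_d]]$. The elements of $\Lambda_y$ that fix $\xi_j$ for all $j\ne i$ scale $\xi_i$ by a group $\mu_{e_i}$. Put
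\[
S=k[[\xi_1^{e_1},\dots,\xi_d^{e_d}]],\qquad\text{so that}\qquad R\subseteq S\subseteq\hO_{Y,y},
\]
and let $\Gamma$ be the image of $\Lambda_y$ in the automorphism group of $S$. Then $R=S^\Gamma$, and $|\Gamma|$ divides $n$. An element of $\Lambda_y$ that fixes $\xi_j^{e_j}$ for all $j\neq i$ acts through $\prod_j\mu_{e_j}$, and so acts trivially on $S$. Hence each non-trivial element of $\Gamma$ moves at least two of the coordinates of $S$. It follows that $S$ is unramified over $R$ in codimension $1$.

\begin{lemma}\label{lem:kummer}
With this notation, the following hold.
\begin{enumerate}
\item\label{k:torsion} The group $\Cl(R)$ is killed by $n$. In particular, $nD$ is Cartier for every Weil divisor $D$ on $X$.
\item\label{k:root} Let $R\subseteq B$ be a finite extension, with $B$ a power series ring over $k$. If $a\in F^\times$ and $\dv(a)$ is divisible by $n$, then $a$ is an $n$-th power in $\Frac B$.
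\item\label{k:generate} Let $a_1,\dots,a_r\in F^\times$ have divisors $nE_1,\dots,nE_r$, where the $E_i$ generate $\Cl(R)$. Then $F(a_1^{1/n},\dots,a_r^{1/n})=\Frac S$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{k:torsion}. Since $S$ is factorial, a divisor $E$ on $\spec R$ pulls back to the divisor of some $g\in\Frac S$. The norm of $g$ in $F$ has divisor $|\Gamma|E$. The second assertion follows because a coherent sheaf is invertible at $x$ if its completion is.

\ref{k:root}. By going-down, every height one prime of $B$ lies over a height one prime of $R$. So the divisor of $a$ on $\spec B$ is also divisible by $n$. Since $B$ is factorial, $a$ is a unit times an $n$-th power. Units of $B$ are $n$-th powers by Hensel's lemma.

\ref{k:generate}. The inclusion $\subseteq$ is (\ref{k:root}). Conversely, $\Frac S$ is generated over $F$ by the coordinates $s=\xi_j^{e_j}$, since only the identity of $\Gamma$ fixes all of them. We have $s^n\in R$. As $S$ is unramified over $R$ in codimension $1$, the divisor of $s^n$ on $\spec R$ has the form $nE$. Write $E=\dv(c)+\sum m_iE_i$ with $c\in F^\times$. Then
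\[
s^n=u\,c^n\prod a_i^{m_i}
\]
for some $u\in R^\times$, and $u$ is an $n$-th power in $R$ by Hensel's lemma. Hence $s\in F(a_1^{1/n},\dots,a_r^{1/n})$.
\end{proof}

\subsection{Background on transversality}

\begin{lemma}\label{lem:bertini}
Let $\LL_1,\dots,\LL_N$ be very ample line bundles on $X$. There are effective divisors $H_j\in|\LL_j|$ with the following property: for every closed point $x$, local equations of those $H_j$ that pass through $x$ form part of a regular system of parameters of $S$. In particular, at most $d$ of the $H_j$ pass through any point.
\end{lemma}

\begin{proof}
Partition each chart $Y$ into finitely many smooth locally closed subvarieties $Z$, on each of which the stabilizer is constant. Let $y\in Z$ be a closed point with image $x$. Since $\Lambda_y$ fixes $Z$ pointwise, averaging over $\Lambda_y$ shows that $R\to\hO_{Z,y}$ is surjective. Thus $Z\to X$ is injective on tangent spaces.

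Now let $W$ be any smooth variety of dimension $e$, with a morphism to $\PP^M$ that is injective on tangent spaces. The hyperplanes that contain the images of both a point $w$ and $T_wW$ form a linear space of codimension $e+1$. Since $w$ varies in dimension $e$, a general hyperplane is transverse to $W$.

We can therefore choose $H_1,H_2,\dots$ in turn, so that $H_j$ is transverse to each of the finitely many smooth schemes $Z\times_X\bigcap_{i\in I}H_i$ with $I\subseteq\{1,\dots,j-1\}$. The equations of the $H_j$ through $x$ are then linearly independent in the cotangent space of $Z$ at $y$. The map $R\to\hO_{Z,y}$ factors through $S$, so they are also independent in the cotangent space of $S$.
\end{proof}

\subsection{Proof of \texorpdfstring{(\ref{c:div})$\Rightarrow$(\ref{c:finite})}{(3) => (1)} in Theorem \ref{thm:main}}\label{subsec:cover}

\begin{theorem}\label{thm:cover}
Suppose that Weil divisors $D_1,\dots,D_r$ generate $\Cl(\hO_{X,x})$ for all closed points $x$. Then $X=U/G$, where $U$ is a smooth quasi-projective variety and $G$ is a finite abelian group killed by $n$.
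\end{theorem}

\begin{proof}
Each $nD_i$ is Cartier. Adding a large multiple of an ample Cartier divisor to $D_i$ does not change its local classes, so we may assume that $nD_i$ is very ample. Apply Lemma \ref{lem:bertini}, with each $\OO_X(nD_i)$ listed $d+1$ times. This gives divisors $H_{ij}$ and functions $f_{ij}\in K^\times$ with
\[
\dv(f_{ij})=H_{ij}-nD_i\qquad(1\le i\le r,\ 0\le j\le d).
\]
Let $U$ be the normalization of $X$ in the field obtained from $K$ by adjoining all the $f_{ij}^{1/n}$. By Kummer theory, this field is Galois over $K$, and its group $G$ is abelian and killed by $n$. Then $U/G=X$, and $U$ is quasi-projective because it is finite over $X$.

It remains to show that $U$ is smooth over each closed point $x$. Let $h_{ij}\in R$ be a local equation of $H_{ij}$, chosen to be $1$ if $x\notin H_{ij}$. Then $h_{ij}/f_{ij}$ has divisor $nD_i$ on $\spec R$. At most $d$ of the $H_{ij}$ contain $x$, so for each $i$ there is a $j$ with $h_{ij}=1$. By Lemma \ref{lem:kummer}(\ref{k:generate}), the $n$-th roots of these particular $f_{ij}$ already generate $\Frac S$ over $F$. By Lemma \ref{lem:kummer}(\ref{k:root}), every $h_{ij}/f_{ij}$ is an $n$-th power in $\Frac S$. Hence
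\[
F\bigl(f_{ij}^{1/n}\bigr)_{i,j}=(\Frac S)\bigl(h_{ij}^{1/n}\bigr)_{i,j}.
\]
By the choice of the $H_{ij}$, we can write $S=k[[s_1,\dots,s_d]]$, where $s_1,\dots,s_c$ are the $h_{ij}$ different from $1$. The integral closure of $R$ in the displayed field is then
\[
k[[s_1^{1/n},\dots,s_c^{1/n},s_{c+1},\dots,s_d]].
\]
By (E1), this is the complete local ring of $U$ at any point over $x$. So $U$ is smooth.
\end{proof}

\begin{example}
Let $X=\PP(1,1,2)$, with coordinates $x_0,x_1,x_2$, in characteristic different from $2$. The divisor $D=\{x_0=0\}$ generates the only non-trivial local class group, which is $\ZZ/2$. The divisor $H=\{x_2=0\}\in|2D|$ is smooth and misses the singular point, so a single square root is enough. The normalization of $X$ in $K\bigl(\sqrt{x_2/x_0^2}\,\bigr)$ is $\PP^2$, which maps to $X$ by $[x_0:x_1:z]\mapsto[x_0:x_1:z^2]$.
\end{example}

\section{Characterization of global quotients: proof of main theorem}\label{sec:criterion}

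The remaining implications are contained in the next two propositions.

\begin{proposition}\label{prop:eigen}
Let $G$ be a finite abelian group or a torus, acting on a smooth quasi-projective variety $V$ with geometric quotient $\pi\colon V\to X$. Then finitely many Weil divisors on $X$ generate $\Cl(\hO_{X,x})$ for all closed points $x$.
\end{proposition}

\begin{proposition}\label{prop:can}
Suppose that Weil divisors $D_1,\dots,D_r$ generate $\Cl(\hO_{X,x})$ for all closed points $x$. Then $X^\can\cong[V/\GG_m^r]$ for a quasi-projective variety $V$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} from Propositions \ref{prop:eigen} and \ref{prop:can}]
Proposition \ref{prop:eigen} shows that (\ref{c:finite}) and (\ref{c:torus}) each imply (\ref{c:div}). Theorem \ref{thm:cover} and Proposition \ref{prop:can} show that (\ref{c:div}) implies (\ref{c:finite}) and (\ref{c:can}).

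Finally, suppose $X^\can\cong[V/T]$. Then $V$ is smooth and the stabilizers are finite, because $X^\can$ is a smooth Deligne--Mumford stack. The coarse space map is a universal homeomorphism, is bijective on geometric points, and pushes the structure sheaf forward to $\OO_X$. So $V\to X$ is a geometric quotient, and (\ref{c:can}) implies (\ref{c:torus}).
\end{proof}

\subsection{Sheaves of semi-invariants: proof of Proposition \ref{prop:eigen}}\label{subsec:eigen}

We note first that $\pi$ is affine. If $G$ is finite, then $\pi$ is finite. If $G$ is a torus, we use Sumihiro's theorem \cite[Corollary 2]{sumihiro}, which says that a normal variety with a torus action is covered by stable affine open sets. Such a set $V'$ is the preimage of the open set $\pi(V')$. Moreover $\pi(V')=\spec\OO(V')^G$, since both are categorical quotients of $V'$ \cite[Proposition 0.1 and Theorem 1.1]{git}.

For a character $\chi\colon G\to k^\times$, let $\A_\chi\subseteq\pi_*\OO_V$ be the coherent $\OO_X$-module of semi-invariants of weight $\chi$. The trivial character gives $\OO_X$.

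\begin{lemma}\label{lem:eigen}
Let $x\in X$ be a closed point, and let $E$ be an effective Weil divisor on $\spec R$. Then $R(-E)\cong\A_\chi\otimes R$ for some character $\chi$.
\end{lemma}

\begin{proof}
Write $V\times_X\spec R=\spec A$. The ring $A$ is regular by (E2). By flat base change, it is torsion-free over $R$, its semi-invariants of weight $\chi$ are $A_\chi=\A_\chi\otimes R$, and $A^G=R$.

By Lemma \ref{lem:kummer}(\ref{k:torsion}), $nE=\dv(a)$ for some non-zero $a\in R$. Consider
\[
J=\{z\in A\mid z^n\in aA\}.
\]
This is the ideal of the divisor $\lceil\frac1n\dv(a)\rceil$ on the regular scheme $\spec A$, so it is locally principal. It is $G$-stable, and since $a$ is a non-zerodivisor in $A$,
\[
J^G=\{z\in R\mid z^n\in aR\}=R(-E).
\]
It suffices to show that $J=bA$ for a semi-invariant $b$. Indeed, such a $b$ divides $a$, so it is a non-zerodivisor. If its weight is $\psi$, then $R(-E)=J^G=bA_{\psi^{-1}}\cong A_{\psi^{-1}}$. To find $b$, fix a closed point $v\in\pi^{-1}(x)$.

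\emph{Suppose $G$ is finite.} Then $A$ is the product of the complete local rings of $V$ at the points of the orbit of $v$. By Lemma \ref{lem:kummer}(\ref{k:root}), $a$ has an $n$-th root $\beta$ in the factor $\hO_{V,v}$. The stabilizer $G_v$ fixes $\beta^n$, so it multiplies $\beta$ by a character. As $G$ is abelian and $k^\times$ is divisible, this character extends to a character $\psi$ of $G$. Put
\[
b=\sum_{g\in G/G_v}\psi(g)^{-1}\,g\beta\in A.
\]
Then $b$ is a semi-invariant, and in each factor of $A$ the power $b^n$ is a non-zero constant times $a$. Hence $J=bA$.

\emph{Suppose $G$ is a torus.} Then $A$ is graded by the characters of $G$, and the stable ideal $J$ is homogeneous. Since $J$ is principal at $v$, Nakayama's lemma gives a homogeneous $b\in J$ that generates it there. Let $I$ be the annihilator of $J/bA$, a homogeneous ideal. Its zero set is $G$-stable and misses $v$, so it misses the whole fiber $\pi^{-1}(x)$, which is the orbit of $v$. Thus $I+\m A=A$. Taking invariants gives $(I\cap R)+\m=R$, so $I=A$. Hence $J=bA$.
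\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eigen}]
The character group of $G$ is finitely generated. So we can choose non-zero semi-invariant rational functions $\phi_1,\dots,\phi_\ell$ on $V$ whose weights generate a group containing every $\chi$ with $\A_\chi\ne0$. Their zeros and poles form a proper closed $G$-stable subset of $V$, whose image $Z$ is a proper closed subset of $X$. Let $D_1,\dots,D_r$ be the prime divisors of $X$ contained in $Z$.

If $\A_\chi\neq0$, let $\phi$ be a Laurent monomial in the $\phi_i$ of weight $\chi$. Then $\phi^{-1}\A_\chi$ is a fractional ideal sheaf that equals $\OO_X$ away from $Z$. Its reflexive hull is therefore $\OO_X(\sum m_iD_i)$ for some integers $m_i$.

Now fix $x$. Every class in $\Cl(R)$ is represented by an effective divisor $E$, and Lemma \ref{lem:eigen} gives $R(-E)\cong\A_\chi\otimes R$ for some $\chi$. The module $R(-E)$ is reflexive, and reflexive hulls commute with flat base change. So $R(-E)\cong R(\sum m_iD_i)$, and the $D_i$ generate $\Cl(R)$.
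\end{proof}

\begin{remark}
In the finite case of Lemma \ref{lem:eigen}, commutativity is used only to extend a character from $G_v$ to $G$. This step fails for $A_5$, which has no non-trivial characters. Compare the example $\PP^2/A_5$ of \cite[\S5.1]{gs}, which has abelian quotient singularities but does not satisfy the conditions of Theorem \ref{thm:main}.
\end{remark}

\subsection{The canonical stack: proof of Proposition \ref{prop:can}}\label{subsec:can}

\begin{proof}[Proof of Proposition \ref{prop:can}]
For $m\in\ZZ^r$, write $m\cdot D=\sum m_iD_i$. Let
\[
\B=\bigoplus_{m\in\ZZ^r}\OO_X(m\cdot D)\,t^m\ \subseteq\ K[t_1^{\pm1},\dots,t_r^{\pm1}],\qquad V=\spec_X\B,
\]
and let $T=\GG_m^r$ act on $V$ through the grading. Over the smooth locus of $X$ the $D_i$ are Cartier, so $V$ is a $T$-torsor there. Since $X$ is normal, $[V/T]\to X$ is thus an isomorphism outside codimension $2$.

By Lemma \ref{lem:kummer}(\ref{k:torsion}), $X$ is covered by affine open sets $X_0$ on which $nD_i=\dv(a_i)$ for some $a_i\in K^\times$. The elements $w_i=t_i^n/a_i$ are units of $\B(X_0)$, and $\B(X_0)$ is finite over $\OO(X_0)[w_1^{\pm1},\dots,w_r^{\pm1}]$. So $V$ is a variety. It is quasi-projective because it is affine over $X$.

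The $w_i$ define a $T$-equivariant morphism from $V|_{X_0}$ to $T/\mu_n^r$. If $V_0=\{w_1=\dots=w_r=1\}$ denotes its fiber over the identity, then
\[
[V|_{X_0}/T]\cong[V_0/\mu_n^r].
\]
The coordinate ring of $V_0$ is
\[
\bigoplus_{0\le m_i<n}H^0\bigl(X_0,\OO_X(m\cdot D)\bigr)\,t^m\ \subseteq\ L:=K[t_1,\dots,t_r]/(t_1^n-a_1,\dots,t_r^n-a_r).
\]
This ring is the integral closure of $\OO(X_0)$ in $L$. To see this, note that the integral closure is $\mu_n^r$-stable, so it is spanned by the monomials $ct^m$ that it contains. Such a monomial is integral exactly when its $n$-th power $c^n\prod a_i^{m_i}$ lies in $\OO(X_0)$, that is, when $\dv(c)+m\cdot D\ge0$ on $X_0$.

By (E1) and Lemma \ref{lem:kummer}(\ref{k:generate}), every complete local ring of $V_0$ over a closed point $x\in X_0$ is isomorphic to $S$. So $V_0$ is smooth, and clearly $V_0/\mu_n^r=X_0$. Therefore $[V/T]$ is a smooth tame Deligne--Mumford stack with coarse space $X$. By Remark \ref{rmk:can}, it is $X^\can$.
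\end{proof}

\end{document}
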